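\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\Fin}{\mathfrak{F}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\Fcd}{\operatorname{\mathfrak{F}cd}}
\newcommand{\Mcd}{\operatorname{\underline{cd}}_{\mathcal{M}}}
\newcommand{\Bcd}{\operatorname{\underline{cd}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
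\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Relative cohomological dimension of group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20J05, 18G20, 55R35.}
\keywords{cohomological dimension, Bredon cohomology, Mackey functor, transfer, Kan extension.}

\begin{abstract}
We prove that cohomological dimension relative to the finite subgroups
is a commensurability invariant, and deduce that it is subadditive
under arbitrary group extensions. The same holds for Mackey
cohomological dimension. For Bredon cohomological dimension we replace
the known multiplicative bound for finite extensions by a sharp
additive one.
\end{abstract}

\maketitle

\section{Introduction}

A group with torsion has infinite cohomological dimension, and several
invariants have been devised to take its place. The Bredon dimension
$\Bcd G$ is the algebraic counterpart of the dimension of the
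classifying space for proper actions $\underline{E}G$. The Mackey
dimension $\Mcd G$ of \cite{MN} plays the same role in equivariant
stable homotopy theory \cite{BDP}. The relative dimension $\Fcd G$ of
Nucinkis \cite{N1,N2} is defined by resolutions which split over each
member of the family $\Fin$ of finite subgroups. One has
\[\Fcd G\le \Mcd G\le \Bcd G,\]
and all three equal $\cd G$ if $G$ is torsion-free.

Two facts underlie most work with $\cd G$. One is Serre's theorem
\cite{Se}, by which a torsion-free group has the same dimension as its
subgroups of finite index. The other is subadditivity under
extensions. Whether these facts hold for $\Fcd$ has been an open
problem. For virtually torsion-free groups, Mart\'{\i}nez-P\'erez and
Nucinkis \cite{MN} proved that $\Fcd G=\Mcd G=\vcd G$. Gandini
\cite{Ga} reduced the subadditivity problem to extensions by groups of
prime order. Degrijse \cite{De} obtained subadditivity under
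additional hypotheses, which St.~John-Green \cite{SJ} weakened to the
single assumption that the dimension of the extension is finite. To
our knowledge, it remained undecided whether finiteness of $\Fcd$ or
of $\Mcd$ passes from a subgroup of index two to the whole group.

In this paper we solve the problem, with no restriction on the groups.
The method comes from the work of Levi and Ragnarsson \cite{LR} on
$p$-local finite groups. They construct a transfer in functor
cohomology in two steps. An exact right Kan extension gives a Shapiro
isomorphism, and a sum over cosets gives a natural transformation from
that Kan extension back to the coefficients. The advantage for us is
that the transfer is then a map of \emph{coefficient systems}, and so
has a cokernel. We show that the cokernel satisfies a Shapiro lemma of
its own, with respect to a multiplicative Kan extension.

We turn to the statements. Write $\ell(Q)$ for the supremum of the
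lengths $n$ of chains $1=Q_0<\dots<Q_n$ of finite subgroups of a group
$Q$. Leary and Nucinkis \cite{LN} discovered that Serre's theorem fails
for Bredon dimension. The following examples, due to Leary and
Petrosyan, indicate what can be expected.

\begin{proposition}[{\cite[Cor.~1.2 and its proof]{LP}}]\label{example}
For each $m\ge 1$ there is a group $G$ with a torsion-free normal
subgroup $K$, such that $G/K$ is a product of $m$ groups of prime
order, $\cd K=3m$ and $\Bcd G=4m$.
\end{proposition}

Our first theorem says that nothing of the kind happens for the other
two dimensions.

\begin{theorem}\label{A}
If $K$ is a subgroup of finite index in a group $G$, then
\[\Fcd G=\Fcd K\qquad\text{and}\qquad \Mcd G=\Mcd K.\]
\end{theorem}

\begin{theorem}\label{B}
For every extension of groups $1\to K\to G\to Q\to 1$,
\[\Fcd G\le \Fcd K+\Fcd Q\qquad\text{and}\qquad
\Mcd G\le \Mcd K+\Mcd Q.\]
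\end{theorem}

These are proved as Theorem \ref{serre} and Corollary
\ref{subadditive}. The proofs do not use the partial results quoted
above.

For Bredon dimension, Serre's product construction bounds the
dimension of $\underline{E}G$ by $|G:K|$ times that of
$\underline{E}K$. L\"uck \cite{Lu} deduced that the existence of a
finite-dimensional model is preserved by extensions in which the
finite subgroups of the quotient have bounded order. He also proved
that $\Bcd G\le\vcd G+\ell(G)$ if $G$ is virtually torsion-free. A
transfer for arbitrary coefficient systems, modelled on the one in
\cite{LR}, gives an additive bound whatever the torsion in $K$.

\begin{theorem}\label{C}
For every extension of groups $1\to K\to G\to Q\to 1$,
\[\Bcd G\le \Bcd K+\Bcd Q+\ell(Q).\]
In particular $\Bcd G\le \Bcd K+\ell(Q)\le\Bcd K+\log_2|Q|$ if $Q$ is
finite.
\end{theorem}

By Proposition \ref{example}, the bound $\Bcd K+\ell(Q)$ is attained for
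each finite value of $\ell(Q)$. Theorem \ref{C} appears below as
Theorem \ref{bredon} and Corollary \ref{bredon-ext}. We do not decide
whether finiteness of $\Bcd$ is preserved by extensions with
$\ell(Q)=\infty$. The results on subgroups of finite index are proved
for every family which is closed under passage to finite index
overgroups, and so they apply to the virtually cyclic subgroups as well.

Section 2 describes the three dimensions in a common language. Section
3 collects the homological algebra that we need. In Section 4 we study
the multiplicative Kan extension, and in Section 5 we construct the two
transfer maps. The theorems are deduced in Section 6.

\section{Cohomology relative to a family}

This section fixes the definitions. More background can be found in
\cite{Lu,MN,N1}.

\subsection{Three Categories of $G$-Sets}

A \emph{family} $\calf$ is a nonempty set of subgroups of $G$, closed
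under conjugation and under taking subgroups. We call $\calf$
\emph{virtually closed} if every subgroup of $G$ which contains a
member of $\calf$ with finite index belongs to $\calf$. The family
$\Fin$ is an example. A subgroup $K\le G$ is always given the family
of those members of $\calf$ which it contains.

An \emph{$\calf$-set} is a $G$-set, possibly with infinitely many
orbits, whose stabilizers lie in $\calf$. We use three categories whose
objects are the $\calf$-sets.
\begin{enumerate}
\item In $\cals_G$ the morphisms are the $G$-maps.
\item Let $\calb^+_G(S,T)$ be the set of isomorphism classes of spans
of $G$-sets $S\leftarrow U\to T$ in which $U\to S$ has finite fibres.
Spans are composed by pullback and added by disjoint union, and
composition is biadditive. The Burnside category $\calb_G$ is obtained
by group completing the monoids $\calb_G^+(S,T)$.
\item In $\calp_G$ the morphisms $S\to T$ are the $\Z G$-linear maps
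$\Z S\to\Z T$.
\end{enumerate}
There are functors $\cals_G\to\calb_G\to\calp_G$ which are the identity
on objects. The first sends a map $S\to T$ to the span $S=S\to T$. The
second sends $S\xleftarrow{a}U\xrightarrow{b}T$ to the map
$s\mapsto\sum_{a(u)=s}b(u)$. Arbitrary disjoint unions are coproducts
in all three categories, and $\calb_G$ and $\calp_G$ are additive. The
letter $\calc$ will stand for any one of $\cals$, $\calb$, $\calp$.

\subsection{Coefficient Systems}

\begin{definition}
A \emph{$\calc$-system} on $G$ is a contravariant functor from
$\calc_G$ to abelian groups which takes disjoint unions to products.
\end{definition}

A functor between additive categories which preserves finite products
is additive. Hence $\calb$-systems and $\calp$-systems are
automatically additive functors. Restriction to the orbits $G/H$,
$H\in\calf$, identifies $\cals$-systems with contravariant functors on
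the orbit category, that is, with Bredon modules. Similarly, for
$\calf=\Fin$ it identifies $\calb$-systems with Mackey functors. Since
products of abelian groups are exact, the $\calc$-systems form an
abelian category in which kernels and cokernels are taken objectwise.

Call an $\calf$-set $\Delta$ \emph{ample} if $\Delta^H\ne\emptyset$ for
all $H\in\calf$, or equivalently if every $\calf$-set maps to
$\Delta$. Let $E\Delta$ be the simplicial $G$-set
$[n]\mapsto\Delta^{n+1}$. If $\Delta$ is ample, then $|E\Delta|$ is a
model for the classifying space $E_\calf G$.

\begin{definition}
For a $\calc$-system $M$, let $H^*(G,M)$ be the cohomology of the
cosimplicial abelian group $M(E\Delta)$, where $\Delta$ is ample. Put
\[\cd_\calc G=\sup\{n\mid H^n(G,M)\neq0
\text{ for some $\calc$-system }M\}.\]
\end{definition}

Thus $H^*(G,M)$ is the Bredon cohomology of $E_\calf G$ with
coefficients in the underlying $\cals$-system of $M$. It does not
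depend on $\Delta$, and short exact sequences of systems give long exact
sequences. In particular, if $n=\cd_\calc G$ is finite, then
$H^n(G,-)$ is right exact on $\calc$-systems.

\subsection{Comparison with the Usual Definitions}

By definition $\cd_\cals G$ is the Bredon dimension of $G$ for the
family $\calf$. Now take $\calf=\Fin$, so that $\cd_\cals G=\Bcd G$.
The Mackey cohomology of $G$ with coefficients in a Mackey functor is
the Bredon cohomology of the underlying Bredon module \cite{MN}, and so
$\cd_\calb G=\Mcd G$. For the third dimension we need an elementary
lemma, which will be used again.

\begin{lemma}\label{split}
Let $C$ be a nonnegatively graded chain complex in an abelian category,
and let $d\ge0$. Suppose that $H^n(\Hom(C,A))=0$ for all $n>d$ and all
objects $A$. Then the identity of $C$ is chain homotopic to a chain map
which is zero in degrees greater than $d$.
\end{lemma}

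\begin{proof}
For $n>d$ the projection $C_n\to C_n/\partial C_{n+1}$ is a cocycle,
hence a coboundary. This says that $\partial$ induces a split
monomorphism $C_n/\partial C_{n+1}\to C_{n-1}$. Consequently
$\cdots\to C_{d+2}\to C_{d+1}\to\partial C_{d+1}$ is a contractible
direct summand of $C$, with a complement concentrated in degrees at most
$d$. Take the projection onto that complement.
\end{proof}

\begin{lemma}\label{relative}
For $\calf=\Fin$ one has $\cd_\calp G=\Fcd G$.
\end{lemma}

\begin{proof}
The relative cohomology of $G$ with coefficients in a $\Z G$-module $A$
is computed by $\Hom_{\Z G}(C,A)$, where $C_n=\Z[\Delta^{n+1}]$ is the
standard resolution, and $\Fcd G$ is the supremum of the degrees in
which it can be nonzero \cite{N1,N2}. Since
$S\mapsto\Hom_{\Z G}(\Z S,A)$ is a $\calp$-system,
$\Fcd G\le\cd_\calp G$. Conversely, if $\Fcd G=d$ is finite, then Lemma
\ref{split} gives $\Z G$-linear maps $s\colon C_n\to C_{n+1}$ with
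$\partial s+s\partial=1$ in degrees greater than $d$. These are
morphisms in $\calp_G$. Applying a $\calp$-system $M$ to them shows that
$H^n(G,M)=0$ for $n>d$.
\end{proof}

\section{Homological algebra of coefficient systems}

The material of this section is essentially standard. We include
proofs so as to cover the three kinds of system at once.

\subsection{The Additive Kan Extension}

Let $L\le G$ be any subgroup. Induction
$\iota=G\times_L-\colon\calc_L\to\calc_G$ is left adjoint to
restriction $S\mapsto S|_L$, and both functors preserve disjoint
unions. For $\calc$-systems $M$ on $G$ and $N$ on $L$, define systems
on $L$ and on $G$ by
\[(M|_L)(S)=M(G\times_LS),\qquad (R_L^GN)(S)=N(S|_L).\]
The comma category $\iota\downarrow S$ has the terminal object $S|_L$.
Hence $R_L^GN$ is the right Kan extension of $N$, and $R^G_L$ is exact,
just as in \cite{LR}. We abbreviate
\[M_L=R_L^G(M|_L),\qquad\text{so that}\qquad M_L(S)=M(G/L\times S).\]

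\begin{lemma}[Shapiro]\label{shapiro}
There is an isomorphism $H^*(G,R_L^GN)\cong H^*(L,N)$. In particular
$\cd_\calc L\le\cd_\calc G$.
\end{lemma}

\begin{proof}
If $\Delta$ is ample for $G$, then $\Delta|_L$ is ample for $L$, and
$(R_L^GN)(E\Delta)=N(E\Delta|_L)$.
\end{proof}

\subsection{Deformation into a Skeleton}

Recall that a simplicial homotopy between maps $X\to Y$ of simplicial
objects is a collection of morphisms $X_n\to Y_{n+1}$, subject to
identities which involve only composition \cite[\S8.3]{We}. The notion
therefore makes sense in any category, and is preserved by every
functor, additive or not.

\begin{lemma}\label{skeleton}
Let $\calc$ be $\calb$ or $\calp$, and suppose that
$\cd_\calc K=d<\infty$. Let $X=E\Delta$ for an ample $K$-set $\Delta$,
and let $i\colon X^{(d)}\to X$ be the inclusion of the $d$-skeleton. Then
there is a map $r\colon X\to X^{(d)}$ of simplicial objects in
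$\calc_K$ such that $i\circ r$ is simplicially homotopic in $\calc_K$
to the identity.
\end{lemma}

\begin{proof}
The Yoneda functor $h(S)=\calc_K(-,S)$ is an additive, fully faithful
functor into the abelian category of $\calc$-systems, and
$\Hom(h(S),M)=M(S)$. Let $C$ be the normalized chain complex of $h(X)$.
Then $\Hom(C,M)$ computes $H^*(K,M)$. The simplicial set $X^{(d)}$
agrees with $X$ up to degree $d$ and has only degenerate simplices
beyond, so the normalized complex of $h(X^{(d)})$ is the subcomplex
$C_{\le d}$. By Lemma \ref{split} the identity of $C$ is chain
homotopic to a map which factors through $C_{\le d}$. Under the
Dold--Kan correspondence, chain homotopic maps give simplicially
homotopic maps \cite[Thm.~8.4.1]{We}. As $h$ is fully faithful, the
resulting map and homotopy lie in $\calc_K$.
\end{proof}

\subsection{Group Extensions}

For Bredon dimension the next lemma is due to Mart\'{\i}nez-P\'erez
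\cite{Ma}, and for relative dimension it underlies the reduction in
\cite{Ga}.

\begin{lemma}\label{lhs}
Let $\pi\colon G\to Q$ be an epimorphism, and give all groups the family
of their finite subgroups. If $\cd_\calc\pi^{-1}(F)\le a$ for every
finite $F\le Q$, then $\cd_\calc G\le a+\cd_\calc Q$.
\end{lemma}

\begin{proof}
Regard $Q$-sets as $G$-sets. The cartesian product is then a functor
$\calc_Q\times\calc_G\to\calc_G$, given on morphisms by the product of
maps, the product of spans, or the tensor product. Choose ample sets
$\Delta_Q$ and $\Delta_G$. For a $\calc$-system $M$ on $G$, consider the
double complex $M(\Delta_Q^{i+1}\times\Delta_G^{j+1})$.

Every $G$-set $S$ with finite stabilizers maps to $\Delta_Q$, and such a
map provides an extra degeneracy for $E\Delta_Q\times S\to S$. Hence the
total cohomology is $H^*(G,M)$. On the other hand,
$\calh^j(T)=H^j(M(T\times E\Delta_G))$ defines a $\calc$-system on $Q$,
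and we obtain a spectral sequence
\[E_2^{i,j}=H^i(Q,\calh^j)\Longrightarrow H^{i+j}(G,M).\]
By Lemma \ref{shapiro}, $\calh^j(Q/F)\cong H^j(L,M|_L)$ with
$L=\pi^{-1}(F)$. Thus $\calh^j=0$ for $j>a$, and the lemma follows.
\end{proof}

\section{The multiplicative Kan extension}

In this section and the next, $\calf$ is a virtually closed family of
subgroups of $G$, and $K$ is a normal subgroup of finite index $m$.

\subsection{Definition and Functoriality}

The right Kan extension of a $K$-set $S$ along $K\le G$ is the $G$-set
\[JS=\{f\colon G\to S\mid f(kx)=kf(x)\text{ for }k\in K,\ x\in G\},
\qquad (gf)(x)=f(xg).\]
As a set it is naturally isomorphic to $S^m$. The functor $J$ is right
adjoint to restriction, so it preserves products and pullbacks, and
$(JS)^H\cong\Map_K(G/H,S)$ for $H\le G$.

\begin{lemma}\label{ample}
If $S$ is an $\calf$-set for $K$, then $JS$ is an $\calf$-set for $G$.
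If $\Delta$ is ample for $K$, then $J\Delta$ is ample for $G$, and
$J(E\Delta)=E(J\Delta)$.
\end{lemma}

\begin{proof}
If $H$ fixes $f\in JS$, then $H\cap K$ fixes $f(1)$. So
$H\cap K\in\calf$, and hence $H\in\calf$. If $H\in\calf$, then $G/H$ is
an $\calf$-set for $K$, so it maps to $\Delta$ and
$(J\Delta)^H\neq\emptyset$. The last claim holds because $J$ preserves
products.
\end{proof}

The next lemma combines the tensor induction of Evens \cite{Ev} with
the method used by Dress \cite{Dr} to extend multiplicative induction to
Burnside rings.

\begin{lemma}\label{extend}
For $\calc=\calb$ or $\calp$, the functor $J\colon\cals_K\to\cals_G$
extends to a functor $J\colon\calc_K\to\calc_G$, in general not
additive.
\end{lemma}

\begin{proof}
Let $\varphi\colon\Z S\to\Z T$ be $\Z K$-linear, and write
$\varphi(s)=\sum_t\varphi(s,t)\,t$. Put
\[(J\varphi)(f)=\sum_{f'\in JT}
\Bigl(\prod_{Kx\in K\backslash G}\varphi(f(x),f'(x))\Bigr)f'.\]
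The factors do not depend on the coset representatives, and so
$J\varphi$ is $G$-equivariant. As a map of abelian groups it is
$\varphi^{\otimes m}$, which proves functoriality for $\calc=\calp$.

Since $J$ preserves pullbacks and maps with finite fibres, it defines a
functor $\calb_K^+\to\calb_G^+$. Fix $S$ and $T$, and put
$A=\calb_K^+(S,T)$. Let $u,u_0,\dots,u_m\in A$ be spans with middle
terms $U,U_0,\dots,U_m$. Partition
$J(U\amalg U_0\amalg\dots\amalg U_m)$ into $G$-subsets according to the
set of indices $i$ for which the image of a function meets $U_i$. The
image consists of at most $m$ orbits of $K$, so this set of indices is
never all of $\{0,\dots,m\}$. By inclusion and exclusion,
\[\sum_{I\subseteq\{0,\dots,m\}}(-1)^{|I|}\,
J\Bigl(u+\sum_{i\in I}u_i\Bigr)=0\quad\text{in }\calb_G(JS,JT).\]
In other words, the linear extension of $J$ to the monoid ring $\Z[A]$
vanishes on $\mathfrak a^{m+1}$, where $\mathfrak a$ is the augmentation
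ideal.

Call a map from a commutative monoid to an abelian group
\emph{polynomial} if its linear extension vanishes on some power of the
augmentation ideal. The elements of $A$ are invertible in
$\Z[A]/\mathfrak a^{n}$ for each $n$, so this ring is unchanged when $A$
is replaced by its group completion. Hence a polynomial map on $A$ has
exactly one polynomial extension to $\calb_K(S,T)$. This defines $J$ on
the morphisms of $\calb_K$. The expressions $J(v\circ u)$ and
$Jv\circ Ju$ are polynomial in each variable separately, and they agree
when $u$ and $v$ are spans. By uniqueness, applied to one variable at a
time, they agree in general.
\end{proof}

\subsection{A Finiteness Statement}

Serre's argument applies $J$ to a finite-dimensional contractible
complex. When $\calc$ is $\calb$ or $\calp$ we have no such complex at
our disposal. Instead we apply $J$ degreewise to a simplicial object, in
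the manner of Dold and Puppe \cite{DP}.

\begin{proposition}\label{finite}
If $\cd_\calc K$ is finite, then so is $\cd_\calc G$.
\end{proposition}

\begin{proof}
Let $X=E\Delta$ for an ample $K$-set $\Delta$, and let $M$ be a
$\calc$-system on $G$. By Lemma \ref{ample}, $M(JX)$ computes
$H^*(G,M)$. For any $d$, the simplicial set $J(X^{(d)})$ is a product of
$m$ copies of $X^{(d)}$, and so has no nondegenerate simplices above
degree $md$. Passing to normalized cochains, we see that
\begin{equation}\label{vanish}
H^n\bigl(M(J(X^{(d)}))\bigr)=0\qquad\text{for }n>md.
\end{equation}

Suppose that $\calc$ is $\calb$ or $\calp$, and let $d=\cd_\calc K$.
Apply the functor $M\circ J$ to the maps and the simplicial homotopy of
Lemma \ref{skeleton}. This shows that the identity of $H^n(G,M)$ factors
through the group in \eqref{vanish}. Hence $\cd_\calc G\le md$.

For $\calc=\cals$ we recall the usual argument, see \cite{Lu}. Let
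$d=\max\{3,\cd_\cals K\}$. Then $E_\calf K$ has a model of dimension at
most $d$ \cite[Thm.~0.1]{LM}. By cellular approximation the identity of
$|X|$ is $K$-homotopic to a map into $|X^{(d)}|$. On spaces, $J$
preserves homotopies and commutes with realization. So the identity of
$|JX|$ factors up to $G$-homotopy through $|J(X^{(d)})|$, and
\eqref{vanish} gives $\cd_\cals G\le md$.
\end{proof}

\subsection{A Shapiro Lemma for Primitive Systems}

\begin{definition}
A $\calc$-system $N$ on $G$ is \emph{primitive} with respect to $K$ if
$N(G/H)=0$ for every $H\in\calf$ with $KH\neq G$.
\end{definition}

The functor $J$ does not preserve disjoint unions, but a primitive
system cannot detect this. A similar phenomenon is familiar in
equivariant homotopy theory, where the geometric fixed points of a norm
recover the original spectrum \cite{HHR}.

\begin{proposition}\label{primitive}
Let $N$ be a primitive $\calc$-system on $G$. Then $N\circ J$ is a
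$\calc$-system on $K$, and
\[H^*(G,N)\cong H^*(K,N\circ J).\]
In particular $H^n(G,N)=0$ for $n>\cd_\calc K$.
\end{proposition}

\begin{proof}
By Lemmas \ref{ample} and \ref{extend}, $N\circ J$ is a contravariant
functor on $\calc_K$. Let $S=\coprod_iS_i$. Then
\[JS=U\amalg\coprod_iJS_i,\]
where $U$ consists of the functions whose image meets at least two of
the $S_i$. If $f\in JS$ has stabilizer $H$ and $KH=G$, then
$f(G)=Kf(1)$ is a single $K$-orbit, and so $f\notin U$. Thus $N$
vanishes on each orbit of $U$, and $N(U)=0$. It follows that
$N(JS)\to\prod_iN(JS_i)$ is an isomorphism, so $N\circ J$ is a
$\calc$-system. For an ample $K$-set $\Delta$ we have
$(N\circ J)(E\Delta)=N(E(J\Delta))$, and $J\Delta$ is ample. This gives
the isomorphism.
\end{proof}

\begin{remark}
It follows that $N\circ J$ is additive when $\calc$ is $\calb$ or
$\calp$. As an illustration, let $\calc=\calp$ and let $m=p$ be prime.
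Then $J$ takes multiplication by an integer $a$ to multiplication by
$a^p$. A primitive $\calp$-system is annihilated by $p$, and
$a^p\equiv a$ modulo $p$.
\end{remark}

\section{Construction of the transfer maps}

Let $K\le L\le G$. Following \cite{LR}, we look for a natural
transformation from the Kan extension $M_L$ to $M$, defined by a sum
over cosets.

\subsection{Systems with Transfers}

Let $\calc$ be $\calb$ or $\calp$. For an $\calf$-set $S$, let
$\nu_S\colon S\to G/L\times S$ be the morphism given by the span
$S\leftarrow G/L\times S=G/L\times S$. In $\calp_G$ this is the map
$s\mapsto\sum_{x\in G/L}(x,s)$. It is natural with respect to all
morphisms of $\calc_G$. Indeed, for a span $S\leftarrow U\to T$ both
composites are $S\leftarrow G/L\times U\to G/L\times T$, and for linear
maps the claim is evident. So for a $\calc$-system $M$ the maps
$M(\nu_S)$ define a morphism of $\calc$-systems
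\[\Tr_L\colon M_L\longrightarrow M.\]

\begin{lemma}\label{cokernel}
The cokernel of
\[\sum\Tr_L\colon\bigoplus_{K\le L<G}M_L\longrightarrow M\]
is primitive.
\end{lemma}

\begin{proof}
Let $S=G/H$ with $KH\neq G$, and take $L=KH$. The graph of the
projection $S\to G/L$ is an embedding $S\to G/L\times S$. The span
$G/L\times S\leftarrow S=S$ which it defines is a left inverse of
$\nu_S$. Hence $M(\nu_S)$ is surjective.
\end{proof}

\subsection{Arbitrary Coefficient Systems}

An $\cals$-system has no transfers built into it. In \cite{LR} a transfer
for arbitrary coefficients exists because every morphism induces a
bijection on the components of the relevant comma categories. Here the
corresponding statement holds on each layer of a filtration of the orbit
category.

For $K\le L\le G$, let the \emph{depth} of $L$ be the greatest length $j$
of a chain $L=L_0<\dots<L_j=G$. Define the depth of an orbit $G/H$ to be
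that of $KH$. It lies between $0$ and $\ell(G/K)$. If $f\colon S'\to S$
is a map of orbits, then $S'$ is at least as deep as $S$. If the depths
are equal, then $f$ induces a bijection
$K\backslash S'\to K\backslash S$.

Call an $\cals$-system \emph{pure of depth $j$} if it vanishes on all
orbits of any other depth. Every $\cals$-system $M$ has a subsystem
$M^{\ge j}$, which agrees with $M$ on the orbits of depth at least $j$
and vanishes on the remaining ones.

\begin{lemma}\label{pure}
Let $M$ be an $\cals$-system which is pure of depth $j$, and let $L$
range over the subgroups of depth $j$ containing $K$.
\begin{enumerate}
\item[(a)] The system $M|_L$ on $L$ is primitive with respect to $K$.
\item[(b)] The system $M_L$ vanishes on orbits of depth greater than
$j$. In particular $M_L^{\ge j}$ is pure of depth $j$.
\item[(c)] There are morphisms $\Tr_L\colon M_L^{\ge j}\to M$ whose sum
$\bigoplus_LM_L^{\ge j}\to M$ is an epimorphism.
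\end{enumerate}
\end{lemma}

\begin{proof}
If $H\le L$ and $KH\ne L$, then $G/H$ has depth greater than $j$, and so
$(M|_L)(L/H)=M(G/H)=0$. This is (a). Each orbit of $G/L\times S$ is at
least as deep as the orbit $S$, which gives (b).

For (c), let $S$ be an orbit of depth $j$. Each of the finitely many
$G$-maps $\sigma\colon S\to G/L$ has a graph
$(\sigma,1)\colon S\to G/L\times S$. Define
\[\Tr_L=\sum_{\sigma\in\Map_G(S,G/L)}(\sigma,1)^*\colon
M(G/L\times S)\longrightarrow M(S).\]
On orbits of other depths both systems vanish, and $\Tr_L$ is zero. So
naturality only has to be checked for a map $f\colon S'\to S$ between
orbits of depth $j$. Since $K$ acts trivially on $G/L$ and
$K\backslash S'\to K\backslash S$ is bijective, the rule
$\sigma\mapsto\sigma f$ is a bijection
$\Map_G(S,G/L)\to\Map_G(S',G/L)$. Therefore
\[f^*\circ\sum_\sigma(\sigma,1)^*=\sum_\sigma(\sigma f,f)^*
=\sum_{\sigma'}(\sigma',1)^*\circ(1\times f)^*,\]
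as required.

Distinct maps $\sigma$ have distinct orbits of $G/L\times S$ as their
graphs, so the maps $(\sigma,1)^*$ are projections onto distinct factors
of $M(G/L\times S)$. Hence $\Tr_L$ is surjective at $S$ as soon as one
such $\sigma$ exists. For $S=G/H$ this is so when $L=KH$.
\end{proof}

\section{Consequences}

We can now prove the results stated in the introduction.

\subsection{Serre's Theorem}

\begin{theorem}\label{serre}
Let $\calf$ be a virtually closed family of subgroups of $G$, let
$K\le G$ have finite index, and let $\calc$ be $\calb$ or $\calp$. Then
$\cd_\calc G=\cd_\calc K$.
\end{theorem}

\begin{proof}
By Lemma \ref{shapiro}, $\cd_\calc$ does not increase on passing to
subgroups. So it suffices to prove $\cd_\calc G\le\cd_\calc K$, and we
may replace $K$ by its normal core. We may also assume that
$d=\cd_\calc K$ is finite. We use induction on $|G:K|$, the case $G=K$
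being trivial. Thus $\cd_\calc L=d$ whenever $K\le L<G$.

By Proposition \ref{finite}, $n=\cd_\calc G$ is finite. Suppose that
$n>d$, and let $M$ be any $\calc$-system on $G$. Let $N$ be the cokernel
in Lemma \ref{cokernel}. As $H^n(G,-)$ is right exact, there is an exact
sequence
\[\bigoplus_{K\le L<G}H^n(G,M_L)\longrightarrow H^n(G,M)
\longrightarrow H^n(G,N).\]
The first term vanishes by Lemma \ref{shapiro} and the induction
hypothesis. The last term vanishes by Proposition \ref{primitive}. Hence
$H^n(G,M)=0$ for every $M$, contrary to the definition of $n$.
\end{proof}

Taking $\calf=\Fin$ gives Theorem \ref{A}.

\subsection{Subadditivity}

\begin{corollary}\label{subadditive}
Let $1\to K\to G\to Q\to1$ be an extension, give all three groups the
family of their finite subgroups, and let $\calc$ be $\calb$ or $\calp$.
Then $\cd_\calc G\le\cd_\calc K+\cd_\calc Q$.
\end{corollary}

\begin{proof}
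The preimage $L$ of a finite subgroup of $Q$ contains $K$ with finite
index, so $\cd_\calc L=\cd_\calc K$ by Theorem \ref{serre}. Now apply
Lemma \ref{lhs}.
\end{proof}

This is Theorem \ref{B}. In particular, the groups of finite relative
dimension and the groups of finite Mackey dimension both form classes
which are closed under extensions.

\subsection{Bredon Dimension}

\begin{theorem}\label{bredon}
Let $\calf$ be a virtually closed family of subgroups of $G$, and let
$K$ be a normal subgroup of finite index. Then
\[\cd_\cals G\le\cd_\cals K+\ell(G/K).\]
\end{theorem}

\begin{proof}
We may assume that $d=\cd_\cals K$ is finite. We prove the following
statement by induction on $j\ge-1$.
\begin{quote}
$(*_j)$\quad If an $\cals$-system $M$ vanishes on all orbits of depth
greater than $j$, then $H^n(G,M)=0$ for $n>d+j$.
\end{quote}
The theorem is the case $j=\ell(G/K)$. For $j=-1$ the system $M$ is zero,
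so let $j\ge0$. If $M$ is as in $(*_j)$, then $M^{\ge j}$ is pure of
depth $j$, and $(*_{j-1})$ applies to $M/M^{\ge j}$. So it is enough to
treat pure systems of depth $j$.

Suppose that one of these has nonzero cohomology in a degree greater
than $d+j$. By Proposition \ref{finite} there is a largest such degree
$n$. Choose $M$, pure of depth $j$, with $H^n(G,M)\neq0$. For each
subgroup $L\ge K$ of depth $j$ there is an exact sequence
\[H^{n-1}(G,M_L/M_L^{\ge j})\longrightarrow H^n(G,M_L^{\ge j})
\longrightarrow H^n(G,M_L).\]
The first term vanishes by $(*_{j-1})$. The last is $H^n(L,M|_L)$ by
Lemma \ref{shapiro}. It vanishes by Lemma \ref{pure}(a) and Proposition
\ref{primitive}, since $n>d$. Hence $H^n(G,M_L^{\ge j})=0$.

By Lemma \ref{pure}(b) and (c) there is a short exact sequence
\[0\longrightarrow M'\longrightarrow\bigoplus_LM_L^{\ge j}
\longrightarrow M\longrightarrow0\]
of systems which are pure of depth $j$. By the choice of $n$ we have
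$H^{n+1}(G,M')=0$. The long exact sequence now gives $H^n(G,M)=0$, a
contradiction.
\end{proof}

\begin{corollary}\label{bredon-ext}
For every extension $1\to K\to G\to Q\to1$,
\[\Bcd G\le\Bcd K+\Bcd Q+\ell(Q).\]
In particular, if $\underline{E}K$ and $\underline{E}Q$ have
finite-dimensional models and $\ell(Q)$ is finite, then
$\underline{E}G$ has a finite-dimensional model.
\end{corollary}

\begin{proof}
By Theorem \ref{bredon}, Lemma \ref{lhs} applies with
$a=\Bcd K+\ell(Q)$. The last statement follows from
\cite[Thm.~0.1]{LM}.
\end{proof}

A finite group $Q$ has $\Bcd Q=0$ and $\ell(Q)\le\log_2|Q|$, so this
completes the proof of Theorem \ref{C}.

\end{document}
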